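\documentclass[letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\Dm{\mathbb{D}}
\newcommand\Rm{\mathbb{R}}
\newcommand\Zm{\mathbb{Z}}
\newcommand\inward{{\partial_+S\mathbb{D}}}
\newcommand\dbar{\overline{\partial}}
\newcommand\dd{\mathrm{d}}
\newcommand\dsym{\mathrm{d}^{\mathrm{s}}}
\newcommand\eps{\varepsilon}
\newcommand\cA{\mathcal{A}}
\newcommand\Hz{H_0^{1,-\gamma}(\mathbb{D})}
\newcommand\Ten{L^2_\gamma(\mathbb{D};S^m(T^*\mathbb{D}))}

\calclayout

\title[Range of the singularly weighted tensor X-ray transform]
{A Short Proof of the Range Characterization in Singularly Weighted X-ray Tensor Tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

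\begin{document}

\begin{abstract}
Let $d=1-|z|^2$ on the Euclidean unit disk and let $I_m$ be the X-ray transform of symmetric $m$-tensors. For $\gamma\in(-1,1)$, Kay and Monard characterized the range of $I_md^\gamma$ on $L^2(d^\gamma)$, after reducing each tensor to a gauge representative through weighted elliptic problems. We give a short, self-contained proof which uses no gauge and no differential equation, treats all orders at once, and holds for every $\gamma>-1$. The adjoint sends the standard basis of data space to an orthogonal family. Each squared norm in this family is a sum of consecutive squared singular values of the scalar transform, and the nonzero terms of the sum are comparable. We then derive the kernel, the gauge representative and its reconstruction from the same computation.
\end{abstract}
\maketitle

\section{Introduction}

This article concerns a weighted X-ray transform of symmetric tensor fields on the closed unit disk $\Dm\subset\mathbb{C}$. Let $d(z):=1-|z|^2$, fix $\gamma>-1$, and view a symmetric $m$-tensor field $f$ as the function $f(z,\theta):=f_z(v,\dots,v)$ of a point $z=x+iy$ and a unit vector $v=(\cos\theta,\sin\theta)$. With chords labeled by fan-beam coordinates $(\beta,\alpha)\in\inward:=(\Rm/2\pi\Zm)\times[-\pi/2,\pi/2]$, the transform is
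\begin{equation}\label{eq:Im}
I_md^\gamma f(\beta,\alpha):=\int_0^{2\cos\alpha}(d^\gamma f)(e^{i\beta}+te^{i\theta},\theta)\,\dd t,\qquad \theta=\beta+\alpha+\pi.
\end{equation}
We ask which functions arise in this way when the components of $f$ are square integrable against $d^\gamma$.

For $m=0$ the answer can be read off the Singular Value Decomposition (SVD), which goes back to \cite{Davison,Louis} and was rederived in fan-beam coordinates in \cite{MMZ}. For tensors and $\gamma=0$, Kazantsev and Bukhgeim \cite{KB04} obtained an SVD from a basis of solenoidal fields assembled out of Zernike polynomials; see also \cite{KB06}. Monard \cite{Monard} instead described the range through an ``iterated transverse-tracefree'' representative modulo the kernel, related to the decomposition in \cite{DS}. This second approach was carried over to the Poincar\'e disk in \cite{EMZ}, and to \eqref{eq:Im} by Kay and Monard, whose main theorem \cite[Theorem~9]{KM} characterizes the range for all $m$ and all $\gamma\in(-1,1)$.

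Their proof, the only one we know of, takes the scalar SVD as given and puts $f$ in a gauge where its components have orthogonal data. This requires weighted Sobolev spaces, a Poincar\'e inequality, a degenerate elliptic problem and an induction on $m$. The range is then computed on each type of component, with a further argument for the one-forms that occur in odd order.

The present article shows that the range can be found without any of these steps. We apply the adjoint of $I_md^\gamma$ to the basis of data space and observe that the resulting tensors are pairwise orthogonal. Bessel's inequality then describes the range, and a bound on the ratio of consecutive scalar singular values puts the description in the form given in \cite{KM}. This argument is all of Section~\ref{sec:range}. The scalar fact it rests on is proved in Section~\ref{sec:scalar} from the generating function of the Gegenbauer polynomials. No result of \cite{KM} is used, and the restriction $\gamma<1$ disappears. In the last two sections, on which the range theorem does not depend, we also recover the results of \cite{KM} on the kernel, the gauge representative and reconstruction.

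Several ideas are borrowed. Section~\ref{sec:scalar} is a version of the classical ridge function argument of Logan--Shepp \cite{LS} and Davison--Gr\"unbaum \cite{DG}. The splitting \eqref{eq:modes} into angular modes is used in \cite{KB04,Monard,KM}. Our orthogonal tensors are weighted counterparts of those of \cite{KB04}; since we obtain them from the adjoint, we never need to know which space they span. Finally, the induction in Section~\ref{sec:gauge} follows \cite{Monard,KM}, and the summation in Section~\ref{sec:recon} follows \cite{KM}.

The next section contains the precise statements and ends with an outline.

\section{Statement of main results}

\subsection{Preliminaries and notation}

Throughout, $\gamma>-1$, $\lambda:=\gamma+1$, and the tensor order is written
\[ m=2p+\eps,\qquad p\ge0,\quad \eps\in\{0,1\}. \]
Functions are complex-valued and inner products are linear in the first slot. Set $L^2_\gamma(\Dm):=L^2(\Dm,d^\gamma\dd x\,\dd y)$, with norm $\|\cdot\|_\gamma$. Expanding a tensor in products of $\dd z$ and $\dd\bar z$ identifies the space $\Ten$ of symmetric $m$-tensors with components in $L^2_\gamma(\Dm)$ with the space of sums
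\[ f=\sum_{l\in E_m}f_l(z)e^{il\theta},\qquad f_l\in L^2_\gamma(\Dm),\qquad E_m:=\{-m,-m+2,\dots,m\}. \]
We give it the norm $\|f\|^2:=\sum_l\|f_l\|_\gamma^2$. As $\theta$ is constant along each chord,
\begin{equation}\label{eq:modes}
I_md^\gamma f=\sum_{l\in E_m}e^{il\theta}\,I_0d^\gamma f_l.
\end{equation}

On $\inward$ we use the coordinates $\theta=\beta+\alpha+\pi$ and $s:=\sin\alpha$, and write $\mu:=\cos\alpha=\sqrt{1-s^2}$. The data space $L^2_\gamma(\inward)$ is the $L^2$ space of the measure
\[ \mu^{-2\gamma}\,\dd\beta\,\dd\alpha=\mu^{-2\gamma-1}\,\dd\theta\,\dd s. \]
Reversing a chord is the map $(\theta,s)\mapsto(\theta+\pi,-s)$. Hence $I_md^\gamma f$ has the parity $u(\theta+\pi,-s)=(-1)^\eps u(\theta,s)$, and we let $L^2_{\gamma,\eps}(\inward)$ be the subspace of data with this parity.

Let $P_n$, $n\ge0$, be the orthonormal polynomials of the measure $\mu^{2\gamma+1}\dd s$ on $[-1,1]$. Then $P_n$ has the parity of $n$, and is a positive multiple of the Gegenbauer polynomial $C_n^\lambda$ defined by
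\begin{equation}\label{eq:gen}
\sum_{n\ge0}C_n^\lambda(s)w^n=(1-2sw+w^2)^{-\lambda},\qquad |w|<1;
\end{equation}
see \cite[\S4.7]{Szego}. The functions $(2\pi)^{-1/2}\mu^{2\gamma+1}e^{il\theta}P_n(s)$, $l\in\Zm$, $n\ge0$, form an orthonormal basis of data space. Sorting them by parity gives the orthonormal basis
\[ \psi^\eps_{n,k}:=(2\pi)^{-1/2}\,\mu^{2\gamma+1}e^{i(n-2k+\eps)\theta}P_n(s),\qquad n\ge0,\ k\in\Zm, \]
of $L^2_{\gamma,\eps}(\inward)$. In \cite{KM}, $\psi^0_{n,k}$ and $\psi^1_{n,k}$ are called $\psi^{\gamma,+}_{n,k}$ and $\psi^{\gamma,-}_{n,k}$.

\subsection{The scalar transform}

Define $\sigma_{n,k}>0$ for $0\le k\le n$ by
\begin{equation}\label{eq:sigma}
\sigma_{n,k}^2:=2^{2\gamma+2}\pi\binom nk\frac{\Gamma(k+\lambda)\,\Gamma(n-k+\lambda)}{\Gamma(n+2\lambda)},
\end{equation}
and put $\sigma_{n,k}:=0$ for all other $k\in\Zm$. We need the following part of the known scalar SVD.

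\begin{proposition}\label{prop:scalar}
The operator $I_0d^\gamma\colon L^2_\gamma(\Dm)\to L^2_{\gamma,0}(\inward)$ is bounded. The functions
\[ Z_{n,k}:=(I_0d^\gamma)^*\psi^0_{n,k},\qquad n\ge0,\ k\in\Zm, \]
are pairwise orthogonal in $L^2_\gamma(\Dm)$, and $\|Z_{n,k}\|_\gamma=\sigma_{n,k}$.
\end{proposition}

By \eqref{eq:modes}, $I_md^\gamma\colon\Ten\to L^2_{\gamma,\eps}(\inward)$ is then bounded as well.

\subsection{Range characterization}

The indices $(n,k)$ are partitioned into the \emph{central} ones, for which $\eps\le k\le n$, and, for each $j\ge1-\eps$, the \emph{$j$-th pair of diagonals}, $k=-j$ and $k=n+j+\eps$. The main result is the following.

\begin{theorem}[Range characterization]\label{thm:range}
Let $\gamma>-1$ and $m=2p+\eps\ge0$. An element $u=\sum_{n,k}u_{n,k}\psi^\eps_{n,k}$ of $L^2_{\gamma,\eps}(\inward)$ equals $I_md^\gamma f$ for some $f\in\Ten$ if and only if the following three conditions hold:
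\begin{enumerate}
\item[(a)] $u_{n,-j}=u_{n,n+j+\eps}=0$ for all $n\ge0$ and $j>p$;
\smallskip
\item[(b)] $\displaystyle\sum_{n\ge0}(n+1)^{1+\gamma}\big(|u_{n,-j}|^2+|u_{n,n+j+\eps}|^2\big)<\infty$ for $1-\eps\le j\le p$;
\item[(c)] $\displaystyle\sum_{n\ge\eps}\sum_{k=\eps}^n\frac{|u_{n,k}|^2}{\sigma_{n,k}^2}<\infty$.
\end{enumerate}
\end{theorem}

For $\gamma<1$, the cases $\eps=0$ and $\eps=1$ are the two halves of \cite[Theorem~9]{KM}, written out in coefficients. The operator $\Pi_{2j+\eps}$ used there is the projection onto the $j$-th pair of diagonals, and $\Pi_0$, $\Pi_\perp$ are the projections onto the central indices.

\subsection{Tensor field decompositions and reconstruction}

Let $\partial=\frac12(\partial_x-i\partial_y)$ and $\dbar=\frac12(\partial_x+i\partial_y)$. When tensors are viewed as functions of $(z,\theta)$, the symmetric product with the metric is the inclusion of $(m-2)$-tensors among $m$-tensors, so we omit it from the notation. The symmetrized derivative of a tensor $q$ and the rotated differential of a function $h$ become
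\[ \dsym q=(e^{i\theta}\partial+e^{-i\theta}\dbar)q,\qquad {\star}\dd h=-ie^{i\theta}\partial h+ie^{-i\theta}\dbar h. \]
Let $\Hz$ be the completion of $C_c^\infty(\Dm^\circ)$ in the norm $(\|v\|_{-\gamma}^2+\|\nabla v\|_{-\gamma}^2)^{1/2}$, and let $\cA$ be the closed subspace of holomorphic functions in $L^2_\gamma(\Dm)$. A \emph{tt} (transverse-tracefree) \emph{tensor of order} $l\ge1$ is one of the form
\[ \tilde f_l=g_le^{il\theta}+g_{-l}e^{-il\theta},\qquad g_l\in\cA,\quad \overline{g_{-l}}\in\cA. \]
A \emph{central term} is a function $f^{\mathrm c}\in L^2_\gamma(\Dm)$ if $\eps=0$, and a one-form $f^{\mathrm c}=d^{-\gamma}{\star}\dd h$ with $h\in\Hz$ if $\eps=1$. The next statement gathers Corollary~6, Theorem~8 and Corollary~11 of \cite{KM}, now for all $\gamma>-1$.

\begin{theorem}[Decomposition and kernel]\label{thm:gauge}
Let $m\ge1$. Each $f\in\Ten$ can be written in exactly one way as
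\begin{equation}\label{eq:itt}
f=d^{-\gamma}\dsym q+f^{\mathrm c}+\sum_{j=1-\eps}^p\tilde f_{2j+\eps},
\end{equation}
where $q$ is a symmetric $(m-1)$-tensor with components in $\Hz$, $f^{\mathrm c}$ is a central term, and $\tilde f_l$ is a tt tensor of order $l$. Moreover, $I_md^\gamma$ maps
\begin{enumerate}
\item[(i)] the central terms bijectively onto the data supported on the central indices and satisfying \textup{(c)};
\item[(ii)] the tt tensors of order $2j+\eps$ bijectively onto the data supported on the $j$-th pair of diagonals and satisfying \textup{(b)}.
\end{enumerate}
These ranges are mutually orthogonal, and the kernel of $I_md^\gamma$ consists exactly of the tensors $d^{-\gamma}\dsym q$ with $q$ as above.
\end{theorem}

\begin{theorem}[Reconstruction of the tt terms]\label{thm:recon}
Let $u=I_md^\gamma f$, and let $\tilde f_l=g_le^{il\theta}+g_{-l}e^{-il\theta}$ be one of the tt terms in \eqref{eq:itt}. Then for $|z|<1$,
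\[ g_l(z)=\iint u\,e^{-il\theta}\,G(\theta,s;z)\,\dd s\,\dd\theta,\qquad
g_{-l}(z)=\iint u\,e^{il\theta}\,\overline{G(\theta,s;z)}\,\dd s\,\dd\theta, \]
where, with the branch of the power that equals $1$ at $w=0$,
\[ G(\theta,s;z):=\frac{\gamma+1}{2\pi^2}\,\frac{1-w^2}{(1-2sw+w^2)^{\gamma+2}},\qquad w:=-ize^{-i\theta}. \]
\end{theorem}

This corresponds to \cite[Theorem~10]{KM}. The formula printed there differs from ours by a constant factor and by the substitution $z\mapsto-\bar z$; the version above can be tested on $g_l=1$ and $g_l=z$.

\medskip
\noindent{\bf Outline.} Proposition~\ref{prop:scalar} is proved in Section~\ref{sec:scalar} and Theorem~\ref{thm:range} in Section~\ref{sec:range}. A reader interested only in the range may stop there. Section~\ref{sec:gauge} proves Theorem~\ref{thm:gauge}, using a Poincar\'e inequality established in Appendix~\ref{sec:poincare}, and Section~\ref{sec:recon} proves Theorem~\ref{thm:recon}.

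\section{The scalar transform - Proof of Proposition \ref{prop:scalar}}\label{sec:scalar}

The chord $(\theta,s)$ consists of the points $z=e^{i\theta}(\mu t+is)$, $|t|\le1$, and on it $d=\mu^2(1-t^2)$. Therefore
\[ I_0d^\gamma f=\mu^{2\gamma+1}M_\theta f(s),\qquad
M_\theta f(s):=\int_{-1}^1f\big(e^{i\theta}(\mu t+is)\big)(1-t^2)^\gamma\,\dd t. \]
Put $b:=\int_{-1}^1(1-t^2)^\gamma\dd t=2^{2\gamma+1}\Gamma(\lambda)^2/\Gamma(2\lambda)$. For fixed $\theta$, the pair $(s,t)$ is a coordinate system on the open disk, in which
\[ d^\gamma\,\dd x\,\dd y=\mu^{2\gamma+1}(1-t^2)^\gamma\,\dd s\,\dd t. \]
The Cauchy--Schwarz inequality in $t$ thus gives the bound $\|I_0d^\gamma f\|^2\le2\pi b\|f\|_\gamma^2$. The same coordinates show that the \emph{ridge polynomials} $R_{n,\theta}(z):=P_n(\operatorname{Im}(ze^{-i\theta}))$ satisfy
\begin{equation}\label{eq:fubini}
(f,R_{n,\theta})=\int_{-1}^1M_\theta f(s)\,P_n(s)\,\mu^{2\gamma+1}\dd s.
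\end{equation}
Multiplying by $(2\pi)^{-1/2}e^{-i(n-2k)\theta}$ and integrating in $\theta$ turns the right side into $(I_0d^\gamma f,\psi^0_{n,k})$. Hence
\begin{equation}\label{eq:Z}
Z_{n,k}=(2\pi)^{-1/2}\int_0^{2\pi}e^{i(n-2k)\theta}R_{n,\theta}\,\dd\theta,
\end{equation}
and it suffices to compute the inner products of ridge polynomials.

If $f$ is a polynomial in $(x,y)$, then $M_\theta f$ is a polynomial in $s$ of no larger degree, because odd powers of $\mu t$ integrate to zero and $\mu^2=1-s^2$. By \eqref{eq:fubini}, $R_{n,\theta}$ is orthogonal to all polynomials of degree less than $n$. In particular $R_{n,\theta}\perp R_{n',\theta'}$ whenever $n\ne n'$. By \eqref{eq:fubini} again, the expansion of the polynomial $M_{\theta'}R_{n,\theta}$ in the basis $(P_{n'})$ then has a single term:
\[ M_{\theta'}R_{n,\theta}(s)=(R_{n,\theta},R_{n,\theta'})\,P_n(s). \]
Set $s=1$. The chord shrinks to the point $ie^{i\theta'}$, so the left side is $bP_n(\cos\phi)$ with $\phi:=\theta'-\theta$. Thus $(R_{n,\theta},R_{n,\theta'})\,C_n^\lambda(1)=b\,C_n^\lambda(\cos\phi)$.

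At $s=\cos\phi$, the right side of \eqref{eq:gen} factors as $(1-we^{i\phi})^{-\lambda}(1-we^{-i\phi})^{-\lambda}$. With $a_k:=\Gamma(k+\lambda)/(k!\,\Gamma(\lambda))$, the binomial series gives
\begin{equation}\label{eq:cos}
C_n^\lambda(\cos\phi)=\sum_{k=0}^na_ka_{n-k}\,e^{i(n-2k)\phi},\qquad
C_n^\lambda(1)=\frac{\Gamma(n+2\lambda)}{n!\,\Gamma(2\lambda)}.
\end{equation}
Comparing with \eqref{eq:sigma}, we have $2\pi b\,a_ka_{n-k}/C_n^\lambda(1)=\sigma_{n,k}^2$, and so
\[ (R_{n,\theta},R_{n',\theta'})=\frac{\delta_{nn'}}{2\pi}\sum_{k\in\Zm}\sigma_{n,k}^2\,e^{i(n-2k)(\theta'-\theta)}. \]
Together with \eqref{eq:Z}, this yields $(Z_{n,k},Z_{n',k'})=\delta_{nn'}\delta_{kk'}\sigma_{n,k}^2$. \qed

\section{Range characterization - Proof of Theorem \ref{thm:range}}\label{sec:range}

\subsection{An orthogonal family of tensors}

For $l\in E_m$ we have $e^{-il\theta}\psi^\eps_{n,k}=\psi^0_{n,k+(l-\eps)/2}$. So \eqref{eq:modes} gives
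\begin{equation}\label{eq:key}
(I_md^\gamma f,\psi^\eps_{n,k})=\sum_{l\in E_m}(f_l,Z_{n,k+(l-\eps)/2})=(f,W_{n,k}),
\end{equation}
where $W_{n,k}:=\sum_{l\in E_m}Z_{n,k+(l-\eps)/2}\,e^{il\theta}$. By Proposition~\ref{prop:scalar}, two tensors $W_{n,k}$ with different indices are orthogonal in each mode $l$, hence orthogonal. Their norms $\tau_{n,k}$ are given by
\[ \tau_{n,k}^2=\sum_{r\in J_k}\sigma_{n,r}^2,\qquad J_k:=\{k-p-\eps,\dots,k+p\}. \]
By \eqref{eq:key}, the equation $I_md^\gamma f=u$ says that $(f,W_{n,k})=u_{n,k}$ for all $n,k$. It has a solution if and only if
\begin{equation}\label{eq:picard}
u_{n,k}=0\ \text{ whenever }\tau_{n,k}=0,\qquad\text{and}\qquad
\sum_{\tau_{n,k}>0}\frac{|u_{n,k}|^2}{\tau_{n,k}^2}<\infty.
\end{equation}
Indeed, \eqref{eq:picard} is necessary by Bessel's inequality. If it holds, then the orthogonal series $f=\sum_{\tau_{n,k}>0}u_{n,k}\tau_{n,k}^{-2}\,W_{n,k}$ converges and is a solution.

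\subsection{Size of the norms}

Put $\Lambda:=\max(\lambda,1/\lambda)$. From \eqref{eq:sigma},
\begin{equation}\label{eq:ratio}
\frac{\sigma_{n,k+1}^2}{\sigma_{n,k}^2}=\frac{1+\gamma/(k+1)}{1+\gamma/(n-k)}\in[\Lambda^{-1},\Lambda],\qquad 0\le k<n,
\end{equation}
since the numerator and the denominator both lie between $1$ and $\lambda$. As $J_k$ consists of $m+1$ consecutive integers, $\tau_{n,k}^2$ is comparable to any one of its nonzero terms:
\begin{equation}\label{eq:compare}
\sigma_{n,r}^2\le\tau_{n,k}^2\le(m+1)\Lambda^m\sigma_{n,r}^2\qquad\text{for every }r\in J_k\cap[0,n].
\end{equation}
We now read \eqref{eq:picard} on each part of the index set. Note that the largest element of $J_{-j}$ is $p-j$, and the smallest element of $J_{n+j+\eps}$ is $n+j-p$.
\begin{itemize}
\item On the $j$-th pair of diagonals with $j>p$, the set $J_k$ misses $[0,n]$. So $\tau_{n,k}=0$, and \eqref{eq:picard} is condition (a).
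\item On the $j$-th pair with $j\le p$, take $r=0$ in \eqref{eq:compare} if $k=-j$, and $r=n$ if $k=n+j+\eps$. The number $\sigma_{n,0}^2=\sigma_{n,n}^2$ is a constant multiple of $\Gamma(n+\lambda)/\Gamma(n+2\lambda)$, which is comparable to $(n+1)^{-1-\gamma}$ by Stirling's formula. So on these finitely many diagonals \eqref{eq:picard} is condition (b).
\item On the central indices, take $r=k$. Then \eqref{eq:picard} is condition (c).
\end{itemize}
This proves Theorem~\ref{thm:range}. \qed

\section{Tensor decompositions - Proof of Theorem \ref{thm:gauge}}\label{sec:gauge}

We begin with two observations. First, for $q$ as in Theorem~\ref{thm:gauge},
\begin{equation}\label{eq:potential}
I_md^\gamma(d^{-\gamma}\dsym q)=0.
\end{equation}
For $q$ smooth and compactly supported in $\Dm^\circ$, this is the fundamental theorem of calculus along each chord. The general case follows by density, since
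\[ D:=d^{-\gamma}\partial\qquad\text{and}\qquad \overline D:=d^{-\gamma}\dbar \]
are bounded from $\Hz$ to $L^2_\gamma(\Dm)$.

Second, by \eqref{eq:Z} and Proposition~\ref{prop:scalar}, the $Z_{n,k}$ with $0\le k\le n\le N$ are nonzero orthogonal polynomials of degree at most $N$. By a count of dimensions they span all such polynomials. Hence $(Z_{n,k})_{0\le k\le n}$ is an orthogonal basis of $L^2_\gamma(\Dm)$. Inserting $\operatorname{Im}(ze^{-i\theta})=(ze^{-i\theta}-\bar ze^{i\theta})/2i$ in \eqref{eq:Z} gives
\begin{equation}\label{eq:Zn0}
Z_{n,0}=\overline{Z_{n,n}}=\sqrt{2\pi}\,\kappa_n\,(z/2i)^n,
\end{equation}
where $\kappa_n$ is the leading coefficient of $P_n$. If $g=\sum c_nz^n\in\cA$, integration over circles shows that $(g,z^n)=c_n\|z^n\|_\gamma^2$. So $(Z_{n,0})_{n\ge0}$ is an orthogonal basis of $\cA$, and $(Z_{n,k})_{1\le k\le n}$ is one of $\cA^\perp$.

The next lemma is the elliptic decomposition of \cite[Proposition~12]{KM}. Here the control of $\dbar v$ by $\partial v$, which is needed for coercivity, comes from \eqref{eq:ratio}.

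\begin{lemma}\label{lem:D}
The operator $D$ is an isomorphism from $\Hz$ onto $\cA^\perp$. Thus each element of $L^2_\gamma(\Dm)$ is uniquely of the form $Dv+g$ with $v\in\Hz$ and $g\in\cA$. By conjugation, it is also uniquely of the form $\overline Dv+g$ with $v\in\Hz$ and $\bar g\in\cA$.
\end{lemma}

\begin{proof}
Let $v\in C_c^\infty(\Dm^\circ)$. For $m=1$, equations \eqref{eq:key} and \eqref{eq:potential} give $(\overline Dv,Z_{n,k})=-(Dv,Z_{n,k+1})$. Since $Z_{n,n+1}=0$, Parseval's identity and \eqref{eq:ratio} yield
\[ \|\dbar v\|_{-\gamma}^2=\|\overline Dv\|_\gamma^2
=\sum_{n\ge1}\sum_{k=0}^{n-1}\frac{|(Dv,Z_{n,k+1})|^2}{\sigma_{n,k}^2}
\le\Lambda\|Dv\|_\gamma^2=\Lambda\|\partial v\|_{-\gamma}^2. \]
Combined with the Poincar\'e inequality \eqref{eq:poincare}, this shows that $\|Dv\|_\gamma$ is an equivalent norm on $\Hz$. So $D$ is injective with closed range. A function $g$ is orthogonal to this range exactly when $\int_\Dm(\partial v)\,\bar g\,\dd x\,\dd y=0$ for all test functions $v$, that is, when $\dbar g=0$ as a distribution. By Weyl's lemma this means $g\in\cA$.
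\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauge}]
We prove existence and uniqueness in \eqref{eq:itt} by induction on $m$, allowing the trivial case $m=0$, where $q=0$ and $f=f^{\mathrm c}$. For $m=1$, \eqref{eq:itt} reads
\[ f_1=D(q-ih)+g_1,\qquad f_{-1}=\overline D(q+ih)+g_{-1}, \]
which has a unique solution by Lemma~\ref{lem:D}. For $m\ge2$, the modes $\pm m$ of \eqref{eq:itt} read
\[ f_m=Dq_{m-1}+g_m,\qquad f_{-m}=\overline Dq_{1-m}+g_{-m}, \]
and Lemma~\ref{lem:D} again gives unique solutions $q_{\pm(m-1)}$, $g_{\pm m}$. Subtracting their contributions from both sides of \eqref{eq:itt} leaves the same problem in order $m-2$.

Next we compute the data of each term from \eqref{eq:key}. For a tt tensor of order $l=2j+\eps$, the only coefficients that can be nonzero are
\begin{equation}\label{eq:ttdata}
u_{n,-j}=(g_l,Z_{n,0}),\qquad u_{n,n+j+\eps}=(g_{-l},Z_{n,n}).
\end{equation}
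For a central term they are
\begin{equation}\label{eq:cdata}
u_{n,k}=\begin{cases}(f^{\mathrm c},Z_{n,k}),&\eps=0,\quad 0\le k\le n,\\
-2i\,(Dh,Z_{n,k}),&\eps=1,\quad 1\le k\le n.\end{cases}
\end{equation}
In the second line we used ${\star}\dd h=i\,\dsym h-2ie^{i\theta}\partial h$, equation \eqref{eq:potential}, and $Dh\in\cA^\perp$. In each case we have listed the inner products of a function ($g_l$, $g_{-l}$, $f^{\mathrm c}$ or $-2iDh$) with an orthogonal basis of the Hilbert space over which that function ranges. Parseval's identity, with the size of $\sigma_{n,0}=\sigma_{n,n}$ found in Section~\ref{sec:range}, now gives (i) and (ii).

The index sets involved are disjoint, so the ranges are orthogonal. In view of \eqref{eq:potential}, it follows that $I_md^\gamma f=0$ if and only if every term of \eqref{eq:itt} after the first one vanishes.
\end{proof}

\section{Reconstructions - Proof of Theorem \ref{thm:recon}}\label{sec:recon}

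Since the index sets are disjoint, \eqref{eq:ttdata} and \eqref{eq:cdata} hold for the full data $u=I_md^\gamma f$. In particular \eqref{eq:cdata} gives the orthogonal expansion of $f^{\mathrm c}$ or of $Dh$.

For the tt terms, write $g_l=\sum_nc_nz^n$. By \eqref{eq:cos}, $C_n^\lambda$ has leading coefficient $2^na_n$, so $C_n^\lambda=2^na_nP_n/\kappa_n$. A Beta integral gives $\|z^n\|_\gamma^2=\pi/((n+\lambda)a_n)$. Using \eqref{eq:Zn0}, the first identity in \eqref{eq:ttdata} therefore becomes
\[ \iint u\,e^{-i(n+l)\theta}C_n^\lambda(s)\,\dd s\,\dd\theta
=2\pi a_n\,\big(g_l,(-iz)^n\big)=\frac{2\pi^2\,i^n}{n+\lambda}\,c_n. \]
Solving for $c_n$ and summing, we get, with $w=-ize^{-i\theta}$,
\[ g_l(z)=\frac1{2\pi^2}\iint u\,e^{-il\theta}\sum_{n\ge0}(n+\lambda)C_n^\lambda(s)w^n\,\dd s\,\dd\theta. \]
The exchange of sum and integral is valid for $|z|<1$: by \eqref{eq:cos}, $|C_n^\lambda(s)|\le C_n^\lambda(1)$, which grows at most polynomially, and $u\in L^1(\dd s\,\dd\theta)$ by the Cauchy--Schwarz inequality. Applying $w\partial_w+\lambda$ to \eqref{eq:gen} shows that the series equals $\lambda(1-w^2)(1-2sw+w^2)^{-\lambda-1}$. This is the formula for $g_l$. The one for $g_{-l}$ follows by applying it to $\bar f$. \qed

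\appendix
\section{Poincar\'e's inequality}\label{sec:poincare}

For $\gamma>-1$ and $v\in C_c^\infty(\Dm^\circ)$, we show that
\begin{equation}\label{eq:poincare}
\min(1,\lambda)\,\|v\|_{-\gamma}\le\|\partial v\|_{-\gamma}+\|\dbar v\|_{-\gamma}.
\end{equation}
The argument is the usual integration by parts behind Hardy's inequality. We have
\[ \partial(zd^{-\lambda})=(1+\gamma|z|^2)\,d^{-\gamma-2}\ge\min(1,\lambda)\,d^{-\gamma-2}. \]
Multiplying by $|v|^2$, integrating by parts and applying the Cauchy--Schwarz inequality gives
\[ \min(1,\lambda)\,\|v/d\|_{-\gamma}^2
\le-\int_\Dm zd^{-\gamma-1}\,\partial|v|^2\,\dd x\,\dd y
\le\|v/d\|_{-\gamma}\big(\|\partial v\|_{-\gamma}+\|\dbar v\|_{-\gamma}\big). \]
Since $d\le1$, we have $\|v\|_{-\gamma}\le\|v/d\|_{-\gamma}$, and \eqref{eq:poincare} follows.

\end{document}
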